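# A short proof of Vizing's theorem in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assadi, Behnezhad, Bhattacharya, Costa, Solomon and Zhang proved that a simple graph of maximum degree $\Delta$ can be $(\Delta+1)$-edge-colored in $O(m\log n)$ time with high probability. We give a short, self-contained proof. Our algorithm starts from the uncolored graph and repeats a single round. The round takes $O(m)$ time in the worst case and colors a constant fraction of the remaining edges in expectation. The proof needs no Euler partition, no recursion and no concentration inequality. One further lemma gives the sharper bound $O(m\log\Delta)$, whose known proof relies on a separate theorem about multi-step Vizing chains.

## 1. Introduction

Let $G$ be a simple graph with $n$ vertices, $m$ edges and maximum degree $\Delta$. We assume that $\Delta\ge2$ and that no vertex is isolated. We work in the word RAM. "With high probability" means with probability at least $1-n^{-d}$, for any fixed $d$.

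**Theorem 1.** *There is a randomized algorithm that finds a proper $(\Delta+1)$-edge-coloring of $G$ and, for every $0<\delta\le 1/2$, stops within $O(m\log(m/\delta))$ time with probability at least $1-\delta$. In particular, it takes $O(m\log n)$ time with high probability.*

**Theorem 2.** *Such a coloring can be found in $O(m\log\Delta)$ time with high probability.*

### Previous results

Vizing's proof [1] gives an $O(mn)$ algorithm. Arjomandi [2] and Gabow et al. [3] improved this to $\tilde O(m\sqrt n)$. Randomized bounds of $\tilde O(n^2)$ [4], $\tilde O(mn^{1/3})$ [5] and $\tilde O(mn^{1/4})$ [6] followed in 2024.

The $O(m\log n)$ bound is the main theorem of Assadi et al. [7]. They also obtain Theorem 2, using a result of Bernshteyn and Dhawan [8]. The same six authors later built on this framework to get deterministic time $m\,2^{O(\sqrt{\log\Delta})}\log n$ [9]. Papers from late 2026 [10, 11] still cite [7, 9] as the state of the art, and I know of no proof simpler than that of [7].

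### What is new

The time bounds are those of [7]. The contribution is a simpler proof.

1. **One sweep, in linear time.** Suppose $\lambda$ edges are uncolored. The hardest step of [7] pairs them into "u-fans". It groups the edges by color, makes their Vizing fans vertex-disjoint, and explores their alternating paths in lockstep. This costs $O(m+\Delta\lambda)$, so a recursion on Euler partitions is used to keep $\lambda$ small. We run Vizing's procedure on one edge after another, and suspend any fan or path that grows too long. A later run that meets a suspended one makes progress, whatever their colors. This costs $O(m)$ for every $\lambda$, so the recursion disappears too.
2. **Colors on half-edges.** We color all half-edges, and one spare slot per vertex, at all times. This replaces the separable collections, avoiding fans and missing-color data structures of [7].
3. **Worst-case rounds.** Since each round has a worst-case time bound, Markov's inequality finishes the proof of Theorem 1. This replaces Section 10 and Appendix D of [7].
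4. **No external theorem for $O(m\log\Delta)$.** A direct argument (Lemma 6) replaces the use of [8].

Several ideas are borrowed. Fans and alternating paths are Vizing's [1]. Our *forks* are the u-fans of [3]. Making u-fans from colliding paths, and moving randomly chosen u-fans to a common pair of colors, are ideas of [7]; Section 5 is a streamlined form of the latter. Colored half-edges appear in work of Lee, Wan and Guan [12]. Lemma 6 adapts the two-step chains of Grebík and Pikhurko [13]. We use no result of these papers without proof, and we do not optimize constants.

## 2. Ports and flips

Put $K=\Delta+1$. A vertex $v$ has $\deg(v)+1$ **ports**: a port $(e,v)$ for each edge $e$ at $v$, and a **spare** port $s_v$. A **configuration** gives each port $p$ a color $c(p)\in\{1,\dots,K\}$ and labels each edge **open** or **closed**, so that:

- the ports at each vertex have distinct colors;
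- the two ports of a closed edge $e$ have the same color, written $c(e)$.

The closed edges are thus properly colored, and our goal is to close all edges. An open edge whose ports agree stays open until we explicitly close it. A port is **loose** if it is a spare or belongs to an open edge. Initially all edges are open, and the ports at $v$ are colored $1,\dots,\deg(v)+1$.

Whenever a port at $v$ receives color $a$, we write its name in cell $(v,a)$ of a table. This lets us find the port of a given color at a given vertex in constant time. The table needs no initialization, because we trust a cell only if it names a port at $v$ whose current color is $a$. (To save space one can use hashing instead, as in [7].)

For colors $a\ne b$, the closed edges colored $a$ or $b$ form vertex-disjoint paths and cycles. The path components, including single vertices, are the **$\{a,b\}$-chains**. The vertices of such a chain carry *at most two loose ports colored $a$ or $b$*. This is clear for a single vertex; a longer chain has at most one at each end and none in its interior.

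Let $p$ be a loose port of color $a$ at $v$, and let $b\ne a$. Then $v$ is an end of an $\{a,b\}$-chain, which we denote by $P(p,b)$. To **flip $p$ to $b$**, exchange the colors $a$ and $b$ at every vertex of this chain. The result is a configuration, and the time taken is linear in the size of the chain. If $b=c(p)$, then $P(p,b)$ is empty and the flip does nothing.

**Lemma 1.** *Fix a color $t$ and an integer $L\ge1$.*

*(a) Flipping $p$ to $t$ recolors only $p$, the ports of the edges of $P(p,t)$, and at most one other loose port.*

*(b) For each loose port $q$, there are at most $K-1$ loose ports $p\neq q$ such that flipping $p$ to $t$ recolors $q$.*

*(c) There are at most $4m/L$ loose ports $p$ such that $P(p,t)$ has more than $L$ edges.*

*Proof.* Part (a) follows from the bound of two loose ports per chain.

For (b), fix the color $a\ne t$ of $p$. At most one $\{a,t\}$-chain contains the vertex of $q$, and $p,q$ must be its two loose ports colored $a$ or $t$. So $a$ determines $p$.

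For (c), such a chain has at least $L/2$ edges of color $c(p)$. A closed edge of color $a\ne t$ lies on at most one $\{a,t\}$-chain, so it is counted for at most two ports $p$. ∎

## 3. Trails and Vizing's procedure

An **arrow** $e:v\to u$ is an open edge directed from a tail $v$ to a head $u$. Write $a=c(e,u)$ and $b=c(e,v)$. A **trail** of this arrow is a sequence of distinct edges $e_0=e,e_1,\dots,e_r$, with $r\ge0$ and $e_1,\dots,e_r$ closed, of one of two kinds.

- In a **path trail**, $e_1,\dots,e_r$ is a path starting at $u$ and colored $b,a,b,\dots$. In other words, it is an initial segment of $P((e,u),b)$.
- In a **fan at $u$**, each edge has the form $e_i=uv_i$, and $c(e_i)=b_{i-1}$ for $i\ge1$. Here $b_0=b$, and $b_i=c(s_{v_i})$ for $i\geq 1$.

In both kinds, $e_1$ meets the head of the arrow and has the color of its tail port.

The **ports of a trail** are the ports of its edges and, for a fan, the spares of $v_1,\dots,v_r$. A trail remains a trail as long as its ports keep their colors and its edges keep their labels.

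**Lemma 2.** *For $0\le i\le r$, we can **advance** a trail to $e_i$ in $O(i+1)$ time, as follows. Only ports of the trail $e_0,\dots,e_i$ are recolored. Afterwards $e_0,\dots,e_{i-1}$ are closed, $e_i$ is an arrow, and $e_i,\dots,e_r$ is a trail of the same kind.*

*For a path trail, only the colors $a$ and $b$ are moved. For a fan, each $e_k$ with $k<i$ gets color $b_k$, and the new arrow is $v_i\to u$, with color $b_i$ at its tail and $a$ at its head.*

*Proof.* By induction it suffices to treat $i=1$. Let $e_1=uw$. Exchange the colors of $(e_0,u)$ and $(e_1,u)$, close $e_0$, and open $e_1$. For a path trail, direct $e_1$ from $u$ to $w$. For a fan, exchange the colors of $(e_1,w)$ and $s_w$, and direct $e_1$ from $w$ to $u$. The later spares of the fan are untouched, because $G$ is simple. ∎

Here is Vizing's argument in this language.

> **Procedure Vizing**, for an arrow $e_0$ with head $u$.
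>
> 1. Grow a fan $e_0,\dots,e_r$ one edge at a time, for as long as $u$ has a closed edge of color $b_r$ that is not yet in the fan.
> 2. If $u$ has no closed edge of color $b_r$, advance to $e_r$, flip $(e_r,u)$ to $b_r$, close $e_r$, and stop.
> 3. Otherwise that edge is $e_{j+1}$ for some $j<r$, so $b_j=b_r$. Advance to $e_j$. Grow the path trail of $e_j$ one edge at a time, until it contains the whole chain $P=P((e_j,u),b_r)$.
> 4. Flip $(e_j,u)$ to $b_r$. If $(e_j,v_j)$ still has color $b_r$, close $e_j$. Otherwise advance the fan $e_j,\dots,e_r$ to $e_r$ and close $e_r$.

**Lemma 3.** *The procedure reduces the number of open edges by one, in time linear in the size of its trails. It relabels only edges of these trails, and recolors at most one port outside them.*

*Proof.* Advancing a fan preserves the set of colors of the closed edges at $u$. So the flip in step 2 acts only at $u$, and afterwards both ports of $e_r$ have color $b_r$.

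It remains to justify the last case of step 4. Let $a$ be the color of $(e_j,u)$ before the flip. By Lemma 1(a), the only loose ports recolored are the two ports of $e_j$, so no spare changes. The only edge of $P$ at $u$ is $e_{j+1}$. Both $e_{j+1}$ and $(e_j,v_j)$ change from $b_r$ to $a$. Hence $e_j,\dots,e_r$ is still a fan, and the head port of its arrow now has color $b_r$. After advancing, both ports of $e_r$ have color $b_r$.

The procedure makes just one flip, so the remaining claims follow from Lemmas 1(a) and 2. ∎

## 4. The sweep

A **fork** is a pair of distinct open edges $xy,xz$ whose ports at $y$ and $z$ have the same color. These two ports are its **outer** ports, and the two at $x$ are its **inner** ports.

**Lemma 4.** *Given a configuration with $\lambda\ge1$ open edges, we can deterministically, in $O(m)$ time, reduce the number of open edges by some $g\ge0$ and find $N$ edge-disjoint forks in the resulting configuration, where $g+N\ge\lambda/6$.*

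*Proof.* Let $L=\lceil 6m/\lambda\rceil$, and direct the $\lambda$ open edges arbitrarily. We keep a **store**, initially empty, of forks and of **parked** trails.

Visit the vertices $u$ in turn, and run Procedure Vizing on each of the original arrows with head $u$. While a trail is growing, in step 1 or step 3, either of two events ends the run early.

- **Parking.** The trail reaches $L$ closed edges. Put it in the store.
- **Collision.** The edge $f$ that is about to be added belongs to a parked trail. Remove that trail from the store, and advance each of the two trails to its edge just before $f$. This gives two arrows, each with its head at an end of $f$ and with color $c(f)$ on its tail port.
  - If the heads coincide, the arrows form a fork. Store it.
  - If the heads differ, then at each end of $f$ exchange the colors of the port of $f$ and the arrow's head port. Close both arrows and open $f$. The number of open edges drops by one.

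A run that completes may recolor one port outside its trails. If that port belongs to a stored object, **discard** the object. When the visit to $u$ ends, **drop** all parked fans. When the sweep ends, drop all parked path trails and output the stored forks. Discarding and dropping only remove objects from the store; they do not change the configuration.

*Correctness.* We claim that the stored objects remain valid trails and forks, are pairwise edge-disjoint, and contain no arrow still awaiting its run.

Suppose this holds when a run starts. By the collision rule, the trails of the run are edge-disjoint from all stored objects. They also share no spare with a stored object: all fans present are at $u$, and distinct edges at $u$ lead to distinct neighbors. So advancing a trail harms no other object, and the same is true of the exchanges in a collision. By Lemma 3, a completed run harms at most the one object that we discard. Finally, an arrow awaiting its run lies on no trail, so it stays open. This proves the claim.

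*Time.* Each edge and spare keeps a pointer to the stored object containing it, if any. A run then costs $O(L)$, including the eventual removal of anything it stores. The total is $O(m+\lambda L)=O(m)$.

*Progress.* Parked trails are edge-disjoint and have $L$ closed edges each. So we drop at most $\deg(u)/L$ fans at $u$, and at most $m/L$ path trails at the end. In all, at most $3m/L\le\lambda/2$ runs have their trail dropped.

We charge every other run to one of the $g$ units of gain or to one of the $N$ surviving forks.

- A completed run is charged to its own unit of gain.
- The two runs involved in a collision are charged to the resulting unit of gain or fork.
- When a completed run discards an object, the one or two runs behind that object are charged to the completed run's unit of gain instead.

Nothing receives more than three charges, so $3(g+N)\ge\lambda/2$. ∎

## 5. Closing the forks

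One flip suffices to close an edge of a fork, because flipping an inner port to the outer color changes at most one outer port. However, that chain may be long. Following [7], we first move many forks to the same two colors, so that their chains must share two color classes and most are short. Lemma 1 shows that moving a random fork is usually cheap and harmless.

**Lemma 5.** *Given $N\ge1$ edge-disjoint forks, there is a randomized procedure that takes $O(m)$ time in the worst case, opens no edge, and closes $Y$ edges, where*
$$\mathbb E\,Y\ge N/250\qquad\text{and}\qquad \Pr[Y<N/250]\le e^{-N/2500}.$$

Theorem 1 uses only the expectation bound.

*Proof.* Let $T=\lceil N/50\rceil$ and $L=\lceil 4000m/N\rceil$. We make $T$ **trials**, divided among $K-1$ **phases** with at most $\lceil T/(K-1)\rceil$ trials each. The **targets** of phase $i$ are the colors $i$ and $i+1$. A fork becomes **spoiled** once a trial accepts it or one of its ports is recolored.

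*A trial.* Choose one of the $N$ forks uniformly at random. Reject it if it is spoiled. Also reject it if, for one of its four ports $p$ and one of the two targets $t$, either

1. $P(p,t)$ has more than $L$ edges, or
2. flipping $p$ to $t$ would recolor a port of a fork accepted earlier in this phase.

Otherwise accept the fork. Let $b$ be its outer color. Its inner ports have distinct colors, so we can **mark** one whose color $a$ differs from $b$. Name the targets $\alpha,\beta$ so that
$$\{a,\alpha\}\cap\{b,\beta\}=\varnothing .$$
To do so, take $\beta=b$ if $b$ is a target, and otherwise let $\beta$ be a target different from $a$. Flip the marked port to $\alpha$, and then flip each outer port to $\beta$.

The two color pairs are disjoint, so the first flip and the last two do not affect each other. The two $\{b,\beta\}$-chains are disjoint or equal, and if they are equal the last flip does nothing. Thus we flip only chains that passed tests 1 and 2. When the trials of a phase are over, every fork accepted in that phase therefore has target colors on its marked port and on both outer ports.

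*Finishing a phase.* Take these forks one at a time. Let $p$ be the marked port, and let $t$ be the target other than $c(p)$. If $P(p,t)$ has more than $L$ edges, **abandon** the fork.

Otherwise, if both outer ports have color $t$, flip $p$ to $t$; this changes at most one of them. Whether or not we flipped, some outer port now has the color of $p$. Exchange the colors of the two inner ports if necessary, and close the edge of that outer port. The marked and outer ports of the other forks still have target colors.

*Time.* We follow each chain for at most $L+1$ edges, so the total time is $O(K+N+TL)=O(m)$.

*Each trial accepts with probability at least $1/2$, whatever happened before.* There have been fewer than $N/50$ earlier trials. Of these, at most $(T-1)/(K-1)<N/(50(K-1))$ were in the current phase. We count the forks that would be rejected.

- An accepted fork causes at most four flips, including one in finishing. By Lemma 1(a), it spoils at most five forks, itself included. So at most $N/10$ forks are spoiled.
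- By Lemma 1(c), test 1 rejects at most $8m/L\le N/500$ unspoiled forks.
- By Lemma 1(b), applied to four ports and two targets, each fork accepted in this phase makes test 2 reject at most $8(K-1)$ unspoiled forks. This gives at most $8N/50$ in all.

These numbers sum to less than $N/2$.

*At most $N/250$ forks are abandoned.* Let $M_i$ be the largest number of closed edges of color $i$ at any time during the procedure. A flip or a closing enlarges at most one color class, by one edge. Since $T\le N\le m/2$,
$$\sum_i M_i\le m+5T\le 4m .$$

While phase $i$ is being finished, the set of closed edges with target colors only grows. The marked port of an abandoned fork stays loose and keeps a target color. So at the end of the phase it lies on an $\{i,i+1\}$-chain with more than $L$ edges. There are at most $(M_i+M_{i+1})/L$ such chains, each carrying at most two such ports. Summing over the phases, at most $16m/L\le N/250$ forks are abandoned.

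*Conclusion.* Let $X$ be the number of accepted forks. Then $Y\ge X-N/250$, and $X$ stochastically dominates a binomial variable with parameters $T$ and $1/2$. Hence $\mathbb E\,Y\ge N/100-N/250\ge N/250$. By Hoeffding's inequality, $X\ge0.4\,T\ge N/125$ except with probability at most $e^{-T/50}\le e^{-N/2500}$. ∎

## 6. Proof of Theorem 1

A **round** applies Lemma 4 and then, if there are any forks, Lemma 5. Start with all edges open, and repeat rounds until none is open.

Each round takes $O(m)$ time. If it starts with $\lambda$ open edges, it reduces their number in expectation by at least $g+N/250\ge\lambda/1500$. So after $k$ rounds the expected number of open edges is at most $me^{-k/1500}$. For $k=\lceil1500\ln(m/\delta)\rceil$, Markov's inequality shows that some edge is still open with probability at most $\delta$.

Taking $\delta=n^{-d}$ and using $m\le n^2$ gives the bound $O(m\log n)$. ∎

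**Remark.** Simplicity of $G$ was used only to ensure that distinct edges at $u$ use distinct spares in fans at $u$. In a loopless multigraph of maximum multiplicity $\mu$, give each vertex as many spares as the largest multiplicity of an edge at it. Let the $k$th edge of each parallel class use the $k$th spare. With $K=\Delta+\mu$, the same proof finds a $(\Delta+\mu)$-edge-coloring in $O(m\log(m/\delta))$ time with probability at least $1-\delta$.

## 7. From $\log n$ to $\log\Delta$

This section is needed only for Theorem 2. When few edges are open, it is faster to close them one at a time. Write $N[x]$ for the set consisting of $x$ and its neighbors.

**Lemma 6.** *Suppose $\lambda\ge1$ edges are open, and let $\ell\ge4K^4\sqrt{m/\lambda}$ be an integer. There is an $O(\ell)$-time **attempt** that reduces $\lambda$ by one with probability at least $1/2$, and otherwise leaves $\lambda$ unchanged.*

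*Proof.* We use the following property of Procedure Vizing.

> $(*)$ The chain $P$ of step 3 is an initial segment of a chain, with the same two colors, that had $u$ as an end before the procedure began.

Indeed, the advance in step 3 changes no edge of $P$, and $u$ had no closed edge with the color of the arrow's head port.

*The attempt.* Let $C$ be the current configuration. Choose a uniformly random open edge (we keep the open edges in an array), direct it, and call its head $u$. Run Procedure Vizing, but stop before step 4 if $P$ has more than $\ell$ edges. If the run completes, we are done.

Otherwise let $C'$ be the configuration now, let $e$ be the current arrow, and let $a,b$ be the colors of $P$. Advance the path trail to a uniformly random one of the first $\ell$ edges of $P$. That edge becomes an arrow $f:y\to x$. Exchange the colors of $(f,y)$ and $s_y$, and grow the fan of $f$ at $x$ as in step 1. Its colors $b_0,\dots,b_r$ are the colors in $C'$ of spares of neighbors of $x$. There are two cases.

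- **(A)** Some $b_k$ lies in $\{a,b\}$. Take the least such $k$, and advance to the corresponding fan edge $h:w\to x$. Both ports of $h$ now have colors in $\{a,b\}$. Flip $(h,w)$ to $c(h,x)$ and close $h$.
- **(B)** No $b_k$ lies in $\{a,b\}$. Exchange the colors of $(f,x)$ and $s_x$, and run Procedure Vizing on $f$.

We give up before flipping if the chain to be flipped has more than $\ell$ edges or, in case (A), contains $x$. The time is $O(K+\ell)=O(\ell)$.

*A condition for success.* We claim that the attempt succeeds if every chain of $C'$ with an end in $N[x]$ avoids $N[u]$ and has at most $\ell$ edges.

In case (A), $w$ is an end of an $\{a,b\}$-chain $Q$ of $C'$. Since $Q$ avoids $N[u]$, it is vertex-disjoint from $P$ and from $e$. By the minimality of $k$, the set of closed edges colored $a$ or $b$ differs from that of $C'$ only by gaining $e$ and losing $f$. So $Q$ is still a chain, is short, and does not contain $x$.

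In case (B), $x$ is an interior vertex of $P$, so its spare color in $C'$ is not $a$ or $b$. Any chain grown in step 3 therefore has both colors outside $\{a,b\}$. When this second run starts, the closed edges of those colors are as in $C'$. By $(*)$, the chain is part of a chain of $C'$ with end $x$, so it is short. This proves the claim.

*The probability of failure.* The closed edges of $C$ and $C'$, with their colors, differ only in edges at $u$. So a chain of $C'$ that avoids $N[u]$ is also a chain of $C$. Failure therefore requires one of the two events below. Note that each vertex lies on at most $K^2/2$ chains, which have at most $K^2$ ends in all.

1. *$N[x]$ contains an end of a chain of $C'$ that meets $N[u]$.* Given $C'$, there are at most $K^3$ such ends, and hence at most $K^4$ such vertices $x$. The probability is at most $K^4/\ell\le1/4$.

2. *$N[x]$ contains an end of a chain of $C$ with more than $\ell$ edges.* Each edge lies on fewer than $K$ chains. So there are at most $Km/\ell$ such chains, and at most $2K^2m/\ell$ such vertices $x$. By $(*)$, a given $x$ can lie on $P$ only if $u$ is an end of a chain of $C$ through $x$. This allows at most $K^3$ choices of the initial open edge, so $x$ is chosen with probability at most $K^3/(\lambda\ell)$. The event has probability at most $2K^5m/(\lambda\ell^2)\le1/4$. ∎

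**Proof of Theorem 2.** If $K^{16}\ge m$ or $n$ is bounded, then $\log n=O(\log\Delta)$ and Theorem 1 applies. So assume that $K^8<\sqrt m$ and that $n$ is large.

First run rounds while $\lambda>m/K^8$. During this stage $\lambda>\sqrt m$. In each round, either $g\ge\lambda/12$ or $N\ge\lambda/12$. By Lemma 5, the round reduces $\lambda$ by at least $\lambda/3000$, except with probability $e^{-\Omega(\sqrt m)}$. So with high probability this stage takes $O(\log K)$ rounds, and hence $O(m\log\Delta)$ time.

Then repeat the attempt of Lemma 6, taking $\ell$ to be the least admissible power of two. While $2^{j-1}<\lambda\le2^j$, an attempt costs $O(K^4\sqrt{m/2^j})$. By the Chernoff bound, with high probability each of these ranges needs only $O(2^j+\log n)$ attempts. Summing over $j\ge0$ with $2^j<2m/K^8$, the time is
$$O\!\Big(K^4\sqrt m\,\big(\sqrt{m/K^8}+\log n\big)\Big)=O\big(m+m^{3/4}\log n\big)=O(m).\qquad ∎$$
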